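\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\Proj}{\mathbb P}
\newcommand{\sC}{\mathcal C}
\newcommand{\sM}{\mathcal M}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\dv}{div}

\title[Multiplicative excellent families up to rank nine]{Multiplicative excellent families of elliptic surfaces up to the maximal rank}
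\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumar and Shioda constructed multiplicative excellent families of elliptic surfaces of types $E_7$ and $E_8$. We determine all the irreducible root systems for which such a family exists: they are exactly those of rank at most $9$. No family, of any type, has rank greater than $9$. We give explicit families of types $A_9$, $B_9$, $C_9$ and $D_9$, and a family of K3 surfaces of type $D_8+A_1$ for which the whole N\'eron--Severi group is determined. As an application, every twist of the moduli space $\sM_{1,10}$ by an $S_{10}$-torsor in characteristic zero is unirational.
\end{abstract}

\maketitle

\section{Introduction}

The sections of an elliptic surface are usually defined only over an extension of the ground field, and this extension is hard to describe. In an excellent family it has the simplest possible description. The specializations of the sections at one singular fiber are free parameters, a reflection group acts on them, and the surface is defined over the ring of invariants, which is a polynomial ring.

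For an additive fiber, such families were found by Shioda \cite{Sh2} and by Shioda and Usui \cite{SU}; Elkies \cite{El} has described an analogue for K3 surfaces. For a multiplicative fiber, Shioda \cite{Sh3} treated the root system $E_6$, and Kumar and Shioda \cite{KS} treated $E_7$ and $E_8$. Their theorem says that the Galois group is the Weyl group $W$, that the splitting field is the function field of a torus $Y$, and that $\Q[Y]^W$ is the polynomial ring in the parameters of the family. Related formulas appear in \cite{ES,EOR}. Alexeev and Thompson \cite{AT} attach families of surfaces to all the $ADE$ root systems, but in high rank their lattices are not Mordell--Weil lattices. As far as we know, all the multiplicative excellent families of elliptic surfaces found so far consist of rational surfaces, and so have rank at most $8$.

In this paper we find the exact range of the phenomenon. Our main result, Theorem~\ref{main}, states that \emph{the rank of a multiplicative excellent family of elliptic surfaces is at most $9$, and that every irreducible root system of rank at most $9$ occurs}. This includes the root systems which are not simply laced. Rank $9$ is already reached by a short equation for a family of K3 surfaces, whose nine parameters freely generate the multiplicative invariants of $W(D_8)\times W(A_1)$ (Theorem~\ref{K3}).

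The definition in \cite{KS} allows any group of algebraic cycles, and we make use of this freedom. In the examples of \cite{KS} the group is the N\'eron--Severi group modulo its Galois-invariant part, and the same is true of our K3 family. In our other families it is an explicit subquotient of the N\'eron--Severi group, and we do not determine the Picard number. In the cases $D_8+A_1$ and $A_9$ we work with genus one fibrations whose sections are permuted by the Galois group, with no chosen zero section. In all the other cases a zero section can be arranged.

The upper bound comes from the known fact that $\sM_{1,11}$ is not uniruled \cite{BF}. The K3 family comes from the classical device of base change along a conic, applied to a quadratic pencil of quartics like those studied in \cite{KM}. The irreducible cases of rank $9$ start from Mestre's idea \cite{M} of writing a polynomial of degree $10$ as a square minus a quartic. That idea has been used to produce points with prescribed Galois action in \cite{LL,Su}, but it does not yield enough parameters for our purpose. We complete the square at three points instead of one, and let the roots of the polynomial move.

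\section{Mordell--Weil groups and excellent families}\label{setup}

Let $k_0$ be a field of characteristic zero with algebraic closure $k$, and put $\Gamma=\Gal(k/k_0)$. By an elliptic surface over $k_0$ we mean a relatively minimal genus one fibration $X\to\Proj^1_t$ over $k_0$ which has a section over $k$. Let $C$ be its generic fiber and $E$ the Jacobian of $C$. We write $\Pic(C)$ for the Picard group of $C$ over $k(t)$. Its degree zero part is the Mordell--Weil group $E(k(t))$.

Assume that the fiber at $t=0$ has type $\mathrm I_d$ with $d\ge1$. Then $\Pic(C)$ is the quotient of $\NS(X_k)$ by the fiber components (see \cite{Sh1}). Let $E^0\subset E(k(t))$ be the group of points which reduce to the identity component at $t=0$. That component is $\G_m$, so there is a reduction map
$$\red:E^0\to k^*,$$
well defined up to inversion. A \emph{specialization map} on a subgroup $N\subset\Pic(C)$ is a homomorphism $N\to k^*$ which agrees with $\red$ on $N\cap E^0$.

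\begin{definition}\label{def}
Let $k_0=\Q(\la_1,\dots,\la_n)$. We call $X$ a \emph{multiplicative excellent family of elliptic surfaces}, of rank $n$ and with Galois group $G$, if there are $\Gamma$-stable subgroups $N_0\subset N\subset\Pic(C)$ such that $\sC=N/N_0$ has the following properties.
\begin{enumerate}
\item The image of $\Gamma$ in $\Aut(\sC)$ is $G$.
\item A specialization map on $N$ induces a $\Gamma$-equivariant map $s:\sC\to k^*$.
\item The values $s_1,\dots,s_n$ of $s$ on a basis of $\sC$ are algebraically independent over $\Q$.
\item $\Q[s_1^{\pm1},\dots,s_n^{\pm1}]^G=\Q[\la_1,\dots,\la_n]$.
\end{enumerate}
The family has \emph{type} $R$ if $G$ acts on $\sC$ as the Weyl group of the root system $R$ acts on its weight lattice.
\end{definition}

This is \cite[Definition 2]{KS}, with the requirement that the evaluation map be given by specialization at a multiplicative fiber. The families of \cite{Sh3,KS} satisfy it after $t$ is replaced by $1/t$. Condition (4) in fact forces every family to have a type \cite[Section 7.1]{L}, though we shall not need this.

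\begin{theorem}\label{main}
\begin{enumerate}
\item Every multiplicative excellent family of elliptic surfaces has rank at most $9$.
\item For every irreducible root system $R$ of rank at most $9$ there is such a family of type $R$. If $R\ne A_9$, it can be chosen to have a section over $k_0$.
\end{enumerate}
\end{theorem}

Given a root system $R$ with weight lattice $M$ and Weyl group $W$, let $k_1$ be the fraction field of $\Q[M]=\bigoplus_\mu\Q e^\mu$, and put $k_0=k_1^W$. By \cite[VI.3.4]{B}, the ring $\Q[M]^W$ is a polynomial ring on the orbit sums of the fundamental weights, or equally on the fundamental characters. So an elliptic surface over $k_0$ is a family of type $R$ as soon as
\begin{equation}\tag{$*$}
\text{some $\Gamma$-stable $N$ has an equivariant specialization map with image $e^M$.}
\end{equation}
Indeed, we take $N_0$ to be the kernel. The splitting field of $\sC$ is then the function field $k_1$ of the torus $Y=\Spec\Q[M]$, its Galois group is $W$, and $\Q[Y]^W=\Q[\la]$.

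All our curves will have the form $C:y^2=f(x)$, where $f\in k_0(t)[x]$ is regarded as a binary quartic with nonzero discriminant. The coefficients of $f$ will be regular at $t=0$, and the reduction will be one of the following nodal curves, each shown with a coordinate $z$ which identifies its smooth locus with $\G_m$:
\begin{align}
y^2&=x^2-4, & x&=z+z^{-1},\quad y=z-z^{-1};\label{n1}\\
y^2&=x(x-1)^2, & x&=v^2,\quad y=v(v^2-1),\quad v=\tfrac{z-1}{z+1};\label{n2}\\
y^2&=x^3+x^2, & z&=(y+x)/(y-x).\label{n3}
\end{align}
In \eqref{n1} the node is at $x=\infty$. The Jacobian is $y^2=x^3-27Ix-27J$, where $I$ and $J$ are the invariants of $f$. So the fiber at $t=0$ has type $\mathrm I_d$, where $d$ is the order of vanishing of the discriminant of $f$.

Let $\iota$ be the involution $y\mapsto-y$, which inverts $z$, and let $H$ be the polar divisor of $x$. We call $P\in C(k(t))$ \emph{regular} if it reduces to a smooth point, and write $z(P)$ for the coordinate of that point.

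\begin{lemma}\label{regular}
On the subgroup of $\Pic(C)$ generated by the regular points, the rule $s(P)=z(P)$ defines an equivariant specialization map. If there is a regular point, then $H$ lies in this subgroup and $s(H)=1$.
\end{lemma}

\begin{proof}
The relative $\Pic^0$ of the model $y^2=f$ over $k[t]_{(t)}$ is semi-abelian. Hence it is the identity component of the N\'eron model of $E$ \cite[7.4, Proposition 3]{BLR}. A degree zero combination $\sum n_iP_i$ of regular points therefore lies in $E^0$ and reduces to $\prod z(P_i)^{n_i}$. This product is $1$ if the divisor is principal, so $s$ is well defined. It is equivariant because $z$ is defined over $\Q$. Finally, $H\sim P+\iota P$.
\end{proof}

To reach spin weights we must divide certain classes by $2$. Fix a double cover $\Proj^1_u\to\Proj^1_x$. Let $\pi:\tilde C\to C$ be its normalized pullback, and let $\sigma$ be the covering involution. We lift $\iota$ to $\tilde C$ so that it fixes $u$.

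\begin{lemma}\label{half}
Let $\vartheta$ be a nonconstant function on $\tilde C$ such that $\vartheta^\sigma=1/\vartheta$, and $\vartheta=1$ at all fixed points of $\sigma$. Let $\sum\tilde P_i$ be its polar divisor, and put $P_i=\pi(\tilde P_i)$.
\begin{enumerate}
\item The zero divisor of $1+\vartheta$ has the form $\pi^*S$, and $2S\sim\sum P_i$.
\item Let $I$ be a set of indices of even size, and let $\varphi$ be a function with divisor $\sum_{i\in I}(\sigma\tilde P_i+\sigma\iota\tilde P_i)-\frac{|I|}2\pi^*H$. Suppose that $\vartheta'=\vartheta\varphi^\sigma/\varphi$ satisfies the same hypotheses as $\vartheta$, with $\tilde P_i$ replaced by $\sigma\iota\tilde P_i$ for $i\in I$. Then the divisor $S'$ attached to $\vartheta'$ satisfies
$$S'\sim S-\sum_{i\in I}P_i+\frac{|I|}2H.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The zero divisor of $1+\vartheta$ is $\sigma$-invariant and avoids the fixed points, so it is a pullback. Pushing forward $\dv(1+\vartheta)=\pi^*S-\sum\tilde P_i$ gives (1). For (2), the function $\varphi(1+\vartheta')/(1+\vartheta)$ is $\sigma$-invariant, and its divisor is $\pi^*(S'-S+\sum_{I}P_i-\frac{|I|}2H)$.
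\end{proof}

\begin{lemma}\label{extend}
Let $M'\subset M$ be a $W$-stable sublattice of index $2$, and let $\omega\in M\setminus M'$. Let $N'$ be a $\Gamma$-stable group generated by regular points, with $s(N')=e^{M'}$. Suppose that $S\in\Pic(C)$ satisfies, for all $\gamma\in\Gamma$,
$$2S\in N',\quad s(2S)=e^{2\omega},\qquad \gamma S-S\in N',\quad s(\gamma S-S)=e^{\gamma\omega-\omega}.$$
Then $X$ is a family of type $R$, with $N=N'+\Z S$.
\end{lemma}

\begin{proof}
We have $S\notin N'$, since $\pm e^\omega\notin e^{M'}$. So $s$ has exactly two extensions to $N$, given by $s(S)=\pm e^\omega$, and both are equivariant. If $N\cap E^0\subset N'$, both are specialization maps. Otherwise they restrict to the two extensions of $\red$ from $N'\cap E^0$ to $N\cap E^0$, so one of them is a specialization map. Changing the sign of $e^\mu$ for all $\mu\notin M'$ is an automorphism of $\Q[M]$ which commutes with $W$. Up to this automorphism, $(*)$ holds.
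\end{proof}

\section{The bound on the rank}

Let $k$ be any algebraically closed field of characteristic zero, and let $E$ be an elliptic curve over $k(t)$ with multiplicative reduction at $t=0$.

\begin{lemma}\label{generic}
If $P_1,\dots,P_n\in E^0$ have reductions $z_1,\dots,z_n$ which are algebraically independent over $\Q$, then $(E;O,P_1,\dots,P_n)$ maps $\Spec k(t)$ to the generic point of the moduli space $\sM_{1,n+1}$ over $\Q$.
\end{lemma}

\begin{proof}
Choose an equation $y^2=x^3+a_4x+a_6$ which is minimal at $t=0$. It reduces to $y^2=(x+2c)(x-c)^2$ with $c\neq0$, and on this curve $x=c+12cz/(z-1)^2$. The quantities $j^{-1}$ and $\xi_i=a_4x(P_i)/a_6$ are pulled back from $\sM_{1,n+1}$. They are regular at $t=0$, with values
$$0\quad\text{and}\quad-\frac32\Bigl(1+\frac{12z_i}{(z_i-1)^2}\Bigr).$$
Suppose they satisfy a polynomial relation over $\Q$. As $j^{-1}\ne0$, we may assume that the polynomial is not divisible by its first variable. Setting $t=0$ then gives a nontrivial relation among the $z_i$, which is impossible. Since $\dim\sM_{1,n+1}=n+1$, the lemma follows.
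\end{proof}

\begin{theorem}\label{bound}
The field $\Q(\red(E^0))$ has transcendence degree at most $9$ over $\Q$.
\end{theorem}

\begin{proof}
Otherwise Lemma~\ref{generic} applies with $n=10$. The curve and the ten points are defined over $\overline\Q(B)(t)$ for some variety $B$ over $\overline\Q$. We obtain a dominant rational map $B\times\Proj^1\dashrightarrow\sM_{1,11}$. It is nonconstant on the general line $\{b\}\times\Proj^1$, because $j$ is. Thus $\sM_{1,11}$ is uniruled. But it has Kodaira dimension zero \cite[Theorem 3]{BF}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
The group $G$ is finite, since a basis of $\sC$ is represented by divisors defined over a finite extension of $k_0$. Moreover $\sC^G=0$, since a nonzero invariant class would give a nonconstant unit of $\Q[\la]$. So for $Z\in\sC$ we have $|G|Z=\sum_{g}(Z-gZ)$, which is represented by an element of $N$ of degree zero. Hence $d|G|Z$ is represented in $N\cap E^0$. The elements $s_i^{d|G|}$ therefore lie in $\red(E^0)$, and $n\le9$ by Theorem~\ref{bound}.
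\end{proof}

\section{The $D_8+A_1$ case}

\subsection{Results}

Take the nine parameters $\la=(b_0,b_1,b_3,c_0,\dots,c_4,\xi)$, and put
\begin{gather*}
a(x)=x^2-4,\qquad b(x)=x^4+b_3x^3+b_1x+b_0,\qquad c(x)=c_4x^4+\dots+c_0,\\
p=b^2-ac,\qquad D=1-2b(\xi)t+p(\xi)t^2,\qquad L=2a(\xi)t.
\end{gather*}
Let $X_\la$ be the elliptic surface
\begin{equation}\label{K3eq}
y^2=a(x)D^2+2b(x)DL+c(x)L^2.
\end{equation}
Let $Y\subset\G_m^{10}$ be the torus with coordinates $z_1,\dots,z_9,\zeta$ and equation $z_1\cdots z_8=\zeta^2$. Its character group $M$ is the weight lattice of $D_8+A_1$. The group $W(D_8)$ permutes $z_1,\dots,z_8$ and inverts even subsets $I$ of them, dividing $\zeta$ by $\prod_Iz_i$. The group $W(A_1)$ inverts $z_9$.

\begin{theorem}\label{K3}
For generic $\la$, the surface $X_\la$ is a K3 surface of Picard number $11$, with a fiber $F$ of type $\mathrm I_1$ at $t=0$. It is a multiplicative excellent family of type $D_8+A_1$, with
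$$\sC=\NS(X_{\la,k})/(\Z F+\Z H).$$
In particular:
\begin{enumerate}
\item The Galois group is $W=W(D_8)\times W(A_1)$.
\item The splitting field of the N\'eron--Severi group is $\Q(Y)$.
\item $\Q[Y]^W=\Q[\la]$. The two sets of parameters are related by
\begin{equation}\label{K3rel}
p(x)=\prod_{i=1}^8(x-z_i-z_i^{-1}),\quad b(\pm2)=\zeta^{-1}\prod_{i=1}^8(1\mp z_i),\quad \xi=z_9+z_9^{-1}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{example}
Take $\zeta=2$, $(z_1,\dots,z_7)=(3,5,7,11,13,17,19)$ and $z_9=23$. Then $z_1,\dots,z_9$ are multiplicatively independent. The points $P_i$ written down below are defined over $\Q(t)$, and by Lemma~\ref{regular} the nine classes $2P_i-H$ are independent in $E(\Q(t))$.
\end{example}

\subsection{Proofs}

We start from $Y$ and solve \eqref{K3rel} for $\la$. Put $\xi_i=z_i+z_i^{-1}$, and let $\eps_j$ be the $j$th elementary symmetric function of $\xi_1,\dots,\xi_8$. Let $\beta_\pm$ be the prescribed values of $b(\pm2)$. They are the difference and the sum of the two half-spin characters, and $\beta_\pm^2=p(\pm2)$. Set
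$$b_3=-\eps_1/2,\qquad b_1=(\beta_+-\beta_-)/4+2\eps_1,\qquad b_0=(\beta_++\beta_-)/2-16.$$
Then $b(\pm2)=\beta_\pm$, so $b^2-p$ vanishes at $\pm2$, and it has degree at most $6$. Thus $c=(b^2-p)/a$ is a polynomial of degree at most $4$, and $\Q[\la]\subset\Q[Y]^W$. Conversely, $\Q[\la]$ contains $\eps_1,\dots,\eps_6$, the half-spin characters and $\xi$, which are the orbit sums of the fundamental weights. This proves (3), and shows that $\la$ is generic.

Let $f$ be the right side of \eqref{K3eq}. It reduces to $x^2-4$. Its coefficient of $x^4$ has a simple zero at $t=0$, and hence so does its discriminant. The fiber thus has type $\mathrm I_1$. The total space is smooth at the node, so every point of $C(k(t))$ is regular, and $s$ is defined on all of $\Pic(C)$. The identity
$$af=(aD+bL)^2-pL^2$$
gives the points
$$P_i=\Bigl(\xi_i,\ \frac{a(\xi_i)D+b(\xi_i)L}{z_i-z_i^{-1}}\Bigr)\quad(i\le8),\qquad
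P_9=\bigl(\xi,\ (z_9-z_9^{-1})(1-p(\xi)t^2)\bigr).$$
We have $z(P_i)=z_i$, and $\Gamma$ permutes the points $P_i$ and $\iota P_i$. Let $N'$ be the group they generate.

On the double cover given by $x=u+u^{-1}$, consider
$$\vartheta=\frac{aD+bL+(u-u^{-1})y}{L\,\zeta^{-1}u^{-4}\prod_{i\le8}(u-z_i)}.$$
The same identity gives $\vartheta\vartheta^\sigma=1$, and \eqref{K3rel} gives $\vartheta=1$ over $u=\pm1$. Over $u=0$ and $u=\infty$, the numerator and denominator both have poles of order $4$. So the poles of $\vartheta$ are the eight points $(u,y)=(z_i,y(P_i))$, and they are simple. Inverting the $z_i$ with $i\in I$ multiplies $\vartheta$ by $\varphi^\sigma/\varphi$, where $\varphi=u^{-|I|/2}\prod_I(z_iu-1)$. Lemma~\ref{half} therefore provides a class $S$, with $2S\sim P_1+\dots+P_8$, to which Lemma~\ref{extend} applies with $e^\omega=\zeta$. Put $N=N'+\Z S$. The group $N/\Z H$ is a quotient of $M$, and $s$ maps it onto a group isomorphic to $M$. Hence $N/\Z H\cong M$.

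It remains to compute the Picard number $\rho$ and to show that $N=\Pic(C)$. The invariants of the quartic $f$ have degrees at most $8$ and $12$ in $t$, and the Mordell--Weil rank is at least $9$. So $X_\la$ is a K3 surface and $\rho\ge11$. The moduli space of K3 surfaces polarized by a lattice of rank $\rho$ has dimension $20-\rho$ \cite{D}. Consequently $X_{\la,k}$, with its fibration and all its sections, descends to an algebraically closed field of transcendence degree at most $20-\rho$. That field contains the nine elements $\red(2P_i-H)=z_i^2$, so $\rho=11$. By the Shioda--Tate formula there are no reducible fibers, and $N$ has finite index in $\Pic(C)$. By the height formula \cite{Sh1}, $\Pic(C)$ is torsion-free.

Let $Z\in\Pic(C)$, and choose $m\ge1$ with $mZ\in N$. As there is no torsion, $\Gal(k/k_1)$ fixes $Z$, and so $s(Z)\in k_1$. Since $s(Z)^m$ is a monomial, unique factorization in $\Q[M]$ shows that its exponent is divisible by $m$. After subtracting an element of $N$, we may thus assume that $mZ\in\Z H$ and that $\deg Z$ is $0$ or $1$. If $\deg Z=0$, then $Z=0$. If $\deg Z=1$, then $Z$ is the class of a point with $2Z\sim H$, so $f$ has a root $x(t)\in k(t)$. In that case $t\mapsto(x(t),L/D)$ is a nonconstant rational map from $\Proj^1$ to the curve $a(x)+2b(x)v+c(x)v^2=0$. This curve has genus $3$, because $p$ is separable of degree $8$, so we have a contradiction. Hence $N=\Pic(C)$, and Theorem~\ref{K3} is proved. \qed

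\section{The $A_9$ case}

\subsection{Results}

Let $\la$ consist of the nine coefficients of a monic quintic $g_0(x)$ and a cubic $h(x)$. Define $z_1,\dots,z_{10}$ by
$$z^5\bigl(g_0(z+z^{-1})-(z-z^{-1})h(z+z^{-1})\bigr)=\prod_{i=1}^{10}(z-z_i).$$
Then $z_1\cdots z_{10}=1$. Splitting a Laurent polynomial into its symmetric and antisymmetric parts, we see that $\la$ is related by an invertible affine transformation to the elementary symmetric functions of the $z_i$. These are the fundamental characters of $A_9$. With $\xi_i=z_i+z_i^{-1}$, we have
$$p_0:=g_0^2-(x^2-4)h^2=\prod(x-\xi_i).$$
Write $h(\xi_i+t)=h(\xi_i)(1+a_it+b_it^2+c_it^3)$, and put
\begin{gather*}
A_i=1-2b_it^2-8c_it^3+(b_i^2-4a_ic_i)t^4,\qquad B_i=4t(1+a_it+b_it^2+c_it^3),\\
p=\prod_{i=1}^{10}\bigl(A_i(x-\xi_i)-B_i\bigr)\in k_0[t,x].
\end{gather*}

\begin{theorem}\label{A9}
There is a polynomial $g\in k_0[t]_{(t)}[x]$ of degree $5$, equal to $g_0$ at $t=0$, such that $h^2$ divides $g^2-p$. The surface
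$$y^2=(g^2-p)/h^2$$
has a fiber of type $\mathrm I_1$ at $t=0$, and is a multiplicative excellent family of type $A_9$. The group $\sC$ is generated, modulo $\Z H$, by the ten sections
$$P_i=\bigl(x_i,\ g(x_i)/h(x_i)\bigr),\qquad x_i=\xi_i+B_i/A_i,$$
and $s(P_i)=z_i$.
\end{theorem}

Duncan and Reichstein \cite[Theorem 6.1]{DR} proved that the forms of $\overline\sM_{1,n}$ are unirational for $3\le n\le9$; see also \cite[Section 7]{Su}. For $n\ge11$ the space itself is not unirational \cite{BF}. Theorem~\ref{A9} deals with the value in between.

\begin{corollary}\label{twist}
Over a field of characteristic zero, every twist of $\sM_{1,10}$ by an $S_{10}$-torsor is unirational.
\end{corollary}

\subsection{Proofs}

Since $\la$ is generic, $h$ is separable and prime to $g_0$, and hence to $p_0$. The element $e_i=1/(x-\xi_i)$ satisfies $e_i^3+a_ie_i^2+b_ie_i+c_i\equiv0$ modulo $h$. Expanding the square and using this relation, we find
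$$A_i-B_ie_i\equiv\beta_i^2\pmod h,\qquad \beta_i=1-2e_it-(2e_i^2+2a_ie_i+b_i)t^2.$$
This is the identity which underlies $2$-descent on an elliptic curve. Put $\eta=g_0\prod\beta_i$. It is symmetric in the $z_i$ and defines a unit of $k_0[t]_{(t)}[x]/(h^2)$, and $p\equiv\eta^2$ modulo $h$. Let $g$ be the polynomial of degree at most $5$ with
$$g\equiv\tfrac12(\eta+p/\eta)\pmod{h^2}.$$
Then $g^2-p\equiv(\eta^2-p)^2/(4\eta^2)\equiv0$ modulo $h^2$. At $t=0$ we have $\eta=g_0$ and $p=p_0\equiv g_0^2$ modulo $h^2$, so $g=g_0$. Thus $f=(g^2-p)/h^2$ has degree at most $4$ and reduces to $f_0=x^2-4$.

We claim that the coefficient $f_4$ of $x^4$ has a simple zero. Let a dot denote $\partial/\partial t$ at $t=0$, and a prime $\partial/\partial x$. Then $\dot p=-4p_0'$, and differentiating $g^2-p=h^2f$ gives
$$2g_0(\dot g+4g_0')-8hh'f_0=h^2(\dot f+4f_0').$$
So $\dot g+4g_0'=hq$ with $\deg q\le2$, and $2g_0q-8h'f_0=h(\dot f+4f_0')$. At a root $r$ of $h$ this gives $q(r)=4h'(r)f_0(r)/g_0(r)$. Comparing coefficients of $x^7$ and using Lagrange interpolation for $q$, we obtain
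$$\dot f_4=8\sum_{h(r)=0}\frac{r^2-4}{g_0(r)}.$$
This is nonzero, because the three values $g_0(r)$ are algebraically independent over the field generated by the coefficients of $h$. The discriminant of $f$ therefore has a simple zero at $t=0$.

The point $P_i$ lies on $C$ because $p(x_i)=0$. It reduces to $(\xi_i,z_i-z_i^{-1})$, so $z(P_i)=z_i$. The group $N$ generated by $H$ and the $P_i$ is $\Gamma$-stable, and $(*)$ holds by Lemma~\ref{regular}. Finally $\dv(g-hy)=\sum P_i-5H$, so $N/\Z H$ is a quotient of $M=\Z^{10}/\Z(1,\dots,1)$. Hence the kernel of $s$ is $\Z H$. This proves Theorem~\ref{A9}.

For Corollary~\ref{twist}, substitute $z_i=w_i^{10}/(w_1\cdots w_{10})$. The pointed curve $(C;P_1,\dots,P_{10})$ defines an $S_{10}$-equivariant rational map to $\sM_{1,10}$ from the linear representation with coordinates $(w_1,\dots,w_{10},t)$. This map is dominant, by Lemma~\ref{generic} applied to the classes $P_i-P_{10}$. By Hilbert's Theorem 90, every twist of a linear representation is an affine space. \qed

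\section{The $B_9$, $C_9$ and $D_9$ cases}

\subsection{Results}

The weight lattice of $C_9$ is $\Z^9$. Let $z_1,\dots,z_9$ be the corresponding coordinates, and put $v_i=(z_i-1)/(z_i+1)$. The Weyl group acts on the $v_i$ by signed permutations. The common weight lattice of $B_9$ and $D_9$ is $\Z^9+\Z\omega$, where $e^{2\omega}=z_1\cdots z_9$. Define in turn
\begin{gather*}
\kappa=\sum_{i=1}^9v_i^{-2},\qquad u_{10}=tv_1\cdots v_9,\qquad \eps=u_{10}^2,\qquad w=-4+(12-6\kappa)\eps,\\
r=\eps(1-w^2),\qquad u_i=v_i+\frac r{4v_i}\quad(i\le9),\qquad p(x)=\prod_{i=1}^{10}\Bigl(1-\frac x{u_i^2}\Bigr).
\end{gather*}
The Weyl group fixes $\kappa,\eps,w,r$, and acts on $u_1,\dots,u_{10}$ by signed permutations with an even number of sign changes. The leading coefficient of $p$, and its values at $0$ and $r$, are the squares of the three invariant quantities
\begin{equation}\label{values}
\frac1{u_1\cdots u_{10}},\qquad 1,\qquad w\prod_{i=1}^9\frac{4v_i^2-r}{4v_i^2+r}.
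\end{equation}
By Hermite interpolation there is a unique quintic $Q\in k_0(t)[x]$ whose leading coefficient and values at $0$ and $r$ are given by \eqref{values}, and which satisfies $Q^2\equiv p$ modulo $x^3(x-r)^2$. Put $g=216\eps^3Q$.

\begin{theorem}\label{BCD}
The surface
\begin{equation}\label{Beq}
y^2=\frac{g^2-216^2\eps^6p}{x^3(x-r)^2}
\end{equation}
has a fiber of type $\mathrm I_{10}$ at $t=0$, where its equation reduces to \eqref{n2}. The sections
$$P_i=\Bigl(u_i^2,\ \frac{g(u_i^2)}{u_i^3(u_i^2-r)}\Bigr),\qquad 1\le i\le10,$$
are regular, with $z(P_i)=z_i$ for $i\le9$ and $z(P_{10})=1$.
\begin{enumerate}
\item Over the field $k_0$ attached to $C_9$, it is a multiplicative excellent family of type $C_9$, with $\sC=\langle P_1,\dots,P_9,H\rangle/\Z H$.
\item Over the field $k_0$ attached to $B_9$ or to $D_9$, it is a multiplicative excellent family of that type. Here $\sC=\langle P_1,\dots,P_{10},S,H\rangle/\langle P_{10},H\rangle$, for a class $S$ with $2S\sim\sum P_i$.
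\end{enumerate}
\end{theorem}

\subsection{Proofs}

The main step is to show that
\begin{equation}\label{limit}
g\equiv x^4-x^3\pmod t.
\end{equation}
Put $\xi=x/\eps$, and write
$$Q=\frac{x^3(x-r)^2}{u_1\cdots u_{10}}+q(\xi),\qquad q=q_0+q_1\xi+\dots+q_4\xi^4.$$
Then $q$ is the Hermite interpolant, with a triple node at $\xi=0$ and a double node at $\xi=1-w^2$, of
$$\sqrt{1-\xi}\ \prod_{i\le9}(1-\eps\xi/u_i^2)^{1/2}=\sqrt{1-\xi}\,\Bigl(1-\frac\kappa2\eps\xi+O(\eps^2)\Bigr).$$
Here $\sqrt{1-\xi}$ takes the values $1$ and $w$ at the two nodes. Since $w$ and $1-w^2$ are units of $k[[\eps]]$, the interpolation can be carried out over this ring.

Let $q^*$ be the interpolant of $V=\sqrt{1-\xi}$ alone. We have
$$V=1-\frac\xi2-\frac{\xi^2}8-\xi^3\,\frac{V+3}{8(V+1)^3}.$$
Hence $q^*=1-\xi/2-\xi^2/8+\xi^3(q_3^*+q_4^*\xi)$, where $q_3^*+q_4^*\xi$ is the linear Taylor polynomial of $-(V+3)/(8(V+1)^3)$ at the second node. As $dV/d\xi=-1/(2V)$, this gives
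$$q_4^*=-\frac{w+4}{8w(w+1)^4}=\Bigl(\frac1{216}-\frac\kappa{432}\Bigr)\eps+O(\eps^2),\qquad q_3^*=-\frac1{216}+O(\eps).$$
In particular $q^*$ is a cubic modulo $\eps$, so $\xi q^*$ is the interpolant of $\xi V$ modulo $\eps$. Therefore $q\equiv(1-\kappa\eps\xi/2)q^*$ modulo $\eps^2$, and
$$q_4=\frac\eps{216}+O(\eps^2),\qquad q_3=-\frac1{216}+O(\eps).$$
Since $\eps$ has order $2$ in $t$ and $u_1\cdots u_{10}$ has order $1$, this proves \eqref{limit}. It also gives $Q(u_{10}^2)\equiv q^*(1)\equiv10/27$ modulo $t$. So $g(u_i^2)\neq0$ for all ten values of $i$.

Let $f$ be the right side of \eqref{Beq}. The terms of degree $10$ in the numerator cancel, so $f$ is a polynomial of degree at most $4$. As $\eps^6p$ is divisible by $t^{10}$, it follows from \eqref{limit} that $f$ reduces to $x(x-1)^2$. In the ring $k[[t,x-1]]$, the elements $t$ and $g$ are coordinates, and $216^2\eps^6p=t^{10}U^2$ for a unit $U$. Up to a unit, $f$ is thus $(g-t^5U)(g+t^5U)$. Its two roots near $1$ differ by a series of order $5$, so its discriminant has order $10$.

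The points $P_i$ lie on $C$ because $p(u_i^2)=0$. For $i\le9$, the point $P_i$ reduces to $(v_i^2,v_i(v_i^2-1))$ by \eqref{limit}. The point $P_{10}$ has $x$-coordinate $\eps$, so it reduces to $(0,0)$, where $z=1$. Changing the sign of $u_i$ replaces $P_i$ by $\iota P_i\sim H-P_i$. Part (1) now follows from Lemma~\ref{regular}.

For (2), we work on the double cover given by $x=u^2$, with the function
$$\vartheta=\frac{g+u^3(x-r)y}{216\eps^3\prod_{i\le10}(1-u/u_i)}.$$
By \eqref{Beq} we have $\vartheta\vartheta^\sigma=1$. The first two values in \eqref{values} show that $\vartheta=1$ over $u=\infty$ and over $u=0$. The denominator has simple zeros at the points $(u_i,\pm y(P_i))$, where the numerator equals $2g(u_i^2)\ne0$ and $0$ respectively. So the polar divisor of $\vartheta$ is the sum of the ten points $(u_i,y(P_i))$.

An element of $\Gamma$ which changes the signs of the $u_i$ with $i\in I$ multiplies $\vartheta$ by $\varphi^\sigma/\varphi$, where $\varphi=\prod_I(u_i+u)$. By Lemma~\ref{half} there is a divisor $S$ such that
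\begin{equation}\label{Srel}
2S\sim\sum_{i\le10}P_i,\qquad \gamma S\sim S-\sum_{i\in I}P_i+\frac{|I|}2H
\end{equation}
for each such element $\gamma$. Lemma~\ref{extend} applies with $M'=\Z^9$ and $N'=\langle P_1,\dots,P_{10},H\rangle$. Finally, $N/\langle P_{10},H\rangle$ is a quotient of $M$ by the first relation in \eqref{Srel}, so the kernel of $s$ is $\langle P_{10},H\rangle$. \qed

\section{Degeneration to smaller rank}

The remaining families are obtained by restricting to subtori. Our formulas may have poles along a subtorus, so we approach it along a curve, while letting $t$ tend to zero much faster.

\begin{lemma}\label{degen}
Let $R$ be $B_9$, $C_9$ or $E_8$. Let $\bar R$ be a root system with Weyl group $\bar W$ and weight lattice $\bar M$. Suppose there are an embedding $\bar W\subset W$ and a $\bar W$-equivariant surjection $M\to\bar M$, written $\mu\mapsto\bar\mu$. Then there is a multiplicative excellent family of elliptic surfaces of type $\bar R$ with a section over its ground field.
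\end{lemma}

\begin{proof}
For $B_9$ and $C_9$ we start from Theorem~\ref{BCD}. For $E_8$ we start from the family of \cite{KS}, which after replacing $t$ by $1/t$ reads
$$y^2=x^3+x^2+(p_2t^2+p_1t^3+p_0t^4)x+t+q_4t^2+\dots+q_0t^6.$$
It is shown there that its $240$ minimal sections are defined over $k_1$ and specialize to the elements $e^\alpha$, for $\alpha$ a root.

In each case we have a finite $W$-stable set of regular points $P\in C(k_1(t))$. Their coordinates are regular at $t=0$, and $z(P)=e^{\mu(P)}$ for weights $\mu(P)$. These weights generate $M$, except for $B_9$, where they generate $\Z^9$ and we also have the divisor $S$. There is a dense $W$-stable open set $U\subset Y\times\A^1$ over which $C$ is smooth, and over which these points, the divisor $S$ and the finitely many equivalences \eqref{Srel} are defined.

Let $\psi$ be a coefficient of $f$ or a coordinate of one of the points, and let $\psi_0\in k_1$ be its value at $t=0$. Write $\psi-\psi_0=tA/B$ with $A,B\in\Q[M][t]$ and $B(0)\neq0$. Also fix a nonzero element of $\Q[M][t]$ which vanishes outside $U$. Let $Z\subset Y$ be a proper closed set containing the zeros of its lowest nonzero coefficient, the zeros of all the $B(0)$, and the poles of all the $\psi_0$.

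Let $K_1/K_0$ be the Galois extension attached to $\bar R$. The homomorphism $\mu\mapsto e^{\bar\mu}$ is a $K_0$-point $\theta$ of the twist of the torus $Y$ by $K_1/K_0$. This twist is a torus, so it is unirational over $K_0$. Translate a dominant rational map from an affine space so that it sends the origin to $\theta$, and restrict it to a general line through the origin. We get a $\bar W$-equivariant point $\phi\in Y(K_1(\tau))$, not in $Z$, with $\phi(0)=\theta$.

For large $m$, the point $(\phi,\tau^m)$ lies in $U$, and each $\psi(\phi,\tau^m)-\psi_0(\phi)$ vanishes at $\tau=0$. Pulling back along this point, we obtain a smooth curve over $K_0(\tau)$ with the same reduction \eqref{n2} or \eqref{n3}. The pullback of $P$ has the same reduction as the point of the nodal curve with $z=e^{\mu(P)}(\phi)$. (If $x$ has a pole, both reduce to the unique point at infinity.) So it is regular, and its coordinate is $e^{\bar\mu}$ for $\mu=\mu(P)$. If these weights generate $\bar M$, then $(*)$ holds by Lemma~\ref{regular}. Otherwise $R=B_9$, they generate a sublattice of index $2$, and Lemma~\ref{extend} applies by \eqref{Srel}.

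For $E_8$ the new curve has a zero section. In the other two cases $N$ contains the class $P_{10}$, which has degree $1$ and satisfies $s(P_{10})=1$. So $N$ and its degree zero part have the same image under $s$, and we may replace the curve by its Jacobian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Type $A_9$ is Theorem~\ref{A9}, and the types $E_6,E_7,E_8$ are in \cite{Sh3,KS}. For the others we apply Lemma~\ref{degen} as follows.
$$
\begin{array}{lll}
\bar R & R & M\to\bar M\\[2pt]
C_n\ (n\le9) & C_9 & \text{projection to the first $n$ coordinates}\\
B_n,\ D_n\ (n\le9) & B_9 & \text{projection to the first $n$ coordinates}\\
A_n\ (n\le8) & C_9 & \Z^9\to\Z^{n+1}/\Z(1,\dots,1)\\
G_2 & C_9 & \Z^9\to\Z^3/\Z(1,1,1)\\
F_4 & E_8 & E_8\to D_4^*
\end{array}
$$
In the first four rows the embeddings of Weyl groups are the evident ones, with $W(G_2)=S_3\times\{\pm1\}$. For the last row, obtain $E_8$ from $D_4\oplus D_4$ by gluing the two discriminant groups along the identity. Let $W(F_4)=W(D_4)\rtimes S_3$ act on the first summand in the usual way, and on the second through $S_3$ by diagram automorphisms. This action preserves the gluing, so it embeds $W(F_4)$ in $\Aut(E_8)=W(E_8)$. The first projection maps $E_8$ onto $D_4^*$, which is the weight lattice of $F_4$.
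\end{proof}

\begin{remark}
Lemma~\ref{degen} also gives many reducible types, for example $A_1^9$. We do not know whether every reducible root system of rank at most $9$ occurs; $E_8+A_1$ is one case that we cannot decide. Nor do we know whether rank $9$ can be reached by a family with a zero section in which $\sC$ is the entire Mordell--Weil group.
\end{remark}

\end{document}
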